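\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{titlepage}
\begin{center}
\hfill Claude. Autonomous unpublished manuscript

\vskip .75in

{\Large\bf Spin and Chirality Determination with Long-Lived Stau\\
for Unknown Efficiencies and Backgrounds}
\end{center}

\vskip .5in

\begin{abstract}
If the stau is long-lived, the chain
$\tilde q\to q\chi^0_1\to q\tau\tilde\tau$ can be reconstructed, and the
acceptance is known to cancel in the ratio of its two charge modes. This
ratio gives only a relative chirality, and an intermediate particle of any
half-integer spin can reproduce it. We find two further exact cancellations,
from a reflection within an event and from an exchange between two events.
For arbitrary spins and couplings, they determine the charge-odd decay
distribution for each tau helicity. No knowledge is needed of the production
spectrum, of the values of the efficiencies, or of the shape of a
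charge-symmetric background. The two chiralities are then obtained
separately, and we give a necessary and sufficient condition for a model to
fit the data. If either end of the chain is a scalar, a linear charge-odd
distribution with an asymmetry slope above $2/5$ establishes spin $1/2$
against all higher spins. This threshold is optimal.
\end{abstract}
\end{titlepage}

Supersymmetry (SUSY) predicts the spin of every superparticle and the
chirality of its couplings. A mass spectrum alone does not test these
predictions, because models such as the universal extra dimension (UED) model
\cite{UED} can have the same one. Any discovery at a hadron collider would
therefore have to be followed by measurements of decay distributions.

The conditions for such measurements are especially good when the lighter
stau $\tilde\tau$ is long-lived, as it can be in gauge mediation \cite{GMSB}.
Its track is observed, so the decay $\tilde q\to q\chi^0_1$, followed by
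$\chi^0_1\to\tau^\pm\tilde\tau^\mp$, can be reconstructed and the masses can
be measured \cite{IKM}. However, the observed distributions are strongly
deformed by the tau identification and isolation requirements, and they
contain backgrounds.

Spin determination in cascade decays has been studied in many works
\cite{Barr,SW,BKMP}. In particular, Ref.~\cite{BKMP} treats general chiral
couplings for spins up to 1 by fitting undeformed distributions. For
long-lived stau, Kitano derived the spin correlations in chargino-neutralino
production \cite{Kitano}, and Kitano and Nakamura fitted the tau polarization
with an assumed form of the efficiency \cite{KN}. Ito and Moroi \cite{IM}
avoided modeling the efficiency by taking the ratio of the $\tau^+$ and
$\tau^-$ rates, as is done with spin reversal in polarization experiments
\cite{Manayenkov}. Assuming a flat background, they showed that this ratio
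gives the relative chirality of $\tilde q$ and $\tilde\tau$ and excludes the
UED model. More recently, Grabarczyk and Lester \cite{GL}, following
Ref.~\cite{TL}, extracted spin-density matrices by comparing each event with a
rotated copy. Their method does not need the production spectrum, but it takes
the efficiency as an input.

In this letter, we show that the distributions themselves can be recovered
when the efficiency is unknown. We compare events with transformed copies, as
in Refs.~\cite{GL,TL}, but use two transformations under which the efficiency
drops out. We prove that they give the charge-odd distribution for each tau
helicity in the presence of a charge-symmetric background of arbitrary shape.
They also give the charge-even distribution if the background is known. We
then derive the optimal bound on the charge asymmetry for every half-integer
spin, which extends the Lee--Yang bound \cite{LY} to an unknown background.
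All results are analytic. The numerical illustrations use the table published
in Ref.~\cite{IM}.

We first describe the models to be compared. Consider the chain
\begin{equation}
 D\to qC,\qquad C\to\tau B,
\end{equation}
where $D$, $C$ and the long-lived charged particle $B$ have known masses and
spins $s_D$, $J$ and $s_B$. In SUSY, $(s_D,J,s_B)=(0,\frac12,0)$. As in
Ref.~\cite{IM}, we take the resonances to be narrow, $C$ to be self-conjugate,
and $D$ to be unpolarized (which is automatic for a scalar). We neglect the
quark and tau masses, CP violation in the rates, and the angle between the tau
and its decay products.

Let ${\bf n}$ and ${\bf k}$ be the directions of $q$ and $\tau$ in the rest
frame of $C$, reached from the laboratory by a pure boost. We use
\begin{equation}
 c\equiv\cos\theta=-{\bf n}\cdot{\bf k}=2x_{q\tau}-1 ,
\end{equation}
where $x_{q\tau}$ is the squared invariant mass of the $(q,\tau)$ system
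divided by its maximum. For a $\tau^-$ of helicity $h/2$ ($h=\pm1$), the
helicity formalism \cite{JW} gives
\begin{equation}
 W_h(c)=\sum_{m,\lambda}p_m\,r_{h\lambda}\,[d^J_{m\lambda}(\theta)]^2 .
 \label{W}
\end{equation}
Here $p_m\geq0$ is the population of the helicity $m$ of $C$, and
$r_{h\lambda}\geq0$ is the rate for the helicity difference $\lambda$ between
$\tau$ and $B$. We impose only angular momentum conservation, namely
$|m|\leq s_D+\frac12$ and $|\lambda-h/2|\leq s_B$, so operators of any
dimension are included. Conjugating either vertex replaces $c$ by $-c$. We
write the even and odd parts of the polynomial $W_h$ as $E_h$ and $O_h$.

The visible fraction $z$ of the tau energy is also reconstructed:
\begin{equation}
 z=\frac{2p_{\rm vis}\cdot p_B}{m_C^2-m_B^2}.
\end{equation}
We use the modes $\tau\to\pi\nu$ and $\tau\to\rho\nu$, for which \cite{BHM}
\begin{equation}
 F^\pi_h(z)=1+h(2z-1),\qquad
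 F^\rho_h(z)\propto1+h\,\frac{1-2\mu}{1+2\mu}\,\frac{2z-1-\mu}{1-\mu}.
 \label{F}
\end{equation}
Here $\mu=m_\rho^2/m_\tau^2\simeq0.19$, and the ranges are $0<z<1$ and
$\mu<z<1$, respectively. For each mode we define
\begin{equation}
 E(c,z)=\sum_hE_h(c)F_h(z),\qquad O(c,z)=\sum_hO_h(c)F_h(z).
\end{equation}
Let $\sigma=+1$ for $\tau^-$ and $\sigma=-1$ for $\tau^+$. If $D$ and $\bar D$
are produced in the proportion $(1+\xi):(1-\xi)$, the undeformed distribution
is $E+\sigma\xi O$.

In the SUSY model, with the couplings
$\bar\chi^0_1(g_{f,L}P_L+g_{f,R}P_R)f\tilde f^*$ for $f=q,\tau$, we have
\begin{equation}
 W_h\propto(1+ha_\tau)(1+ha_qc),\qquad
 a_f=\frac{|g_{f,R}|^2-|g_{f,L}|^2}{|g_{f,R}|^2+|g_{f,L}|^2}.
 \label{SUSY}
\end{equation}
The sample point of Ref.~\cite{IM} has $a_q\simeq a_\tau\simeq1$, so that
$O/E\simeq c$.

The ratio of the two charge modes depends on the model only through $O/E$.
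This leaves two ambiguities, even without background. First,
$(a_q,a_\tau)=(1,1)$ and $(-1,-1)$ both give $O/E=c$. Second, for any
half-integer $J$, the choice
\begin{equation}
 W_+=[d^J_{J,1/2}]^2=[d^J_{1/2,J}]^2\propto(1+c)(1-c^2)^{J-1/2},
 \qquad W_-=0,
 \label{fake}
\end{equation}
also gives $O/E=c$. It is realized for $(s_D,s_B)=(J-\frac12,0)$ and for
$(0,J-\frac12)$. Since an arbitrary charge-symmetric acceptance can absorb
either difference, some further property of the acceptance must be used.

We now specify this property. We label a configuration by $(X,{\bf k},z)$,
where $X$ denotes $p_C$, the quark jet and the rest of the event. Let $t$ be
the transverse momentum of the tau, and $v=zt$ that of the tau jet. Let
$\hat{\bf y}$ be the unit normal to the plane containing the beam axis and
${\bf p}_C$. We reflect \emph{only the tau and $B$} in this plane. The
reflection fixes $p_C$ and commutes with the boost along it, so $X$ and $z$
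are unchanged, while
\begin{equation}
 {\bf k}\to{\bf k}'={\bf k}-2k_y\hat{\bf y},\qquad
 c\to c'=c+2n_yk_y .
 \label{mirror}
\end{equation}
The reflection preserves the measure $d\Omega_{\bf k}$. It also preserves the
transverse momenta and pseudorapidities of the tau jet and of $B$, their
separation $\Delta R$, the velocity of $B$, and the reconstructed masses.
Nevertheless it changes $c$, because the quark jet is in general out of the
plane.

For each tau decay mode, we take the density of selected entries to be
\begin{equation}
 N_\sigma(X,{\bf k},z)=
 \epsilon(X,{\bf k})\,\epsilon_\tau(v)
 \left[E(c,z)+\sigma\,\xi(X)\,O(c,z)\right]+N_{\rm BG}(X,{\bf k},z),
 \label{N}
\end{equation}
with
\begin{equation}
 \epsilon(X,{\bf k}')=\epsilon(X,{\bf k}).
 \label{sym}
\end{equation}
The functions $\epsilon,\epsilon_\tau,N_{\rm BG}\geq0$ and $|\xi|\leq1$ are
otherwise arbitrary and unknown. They may differ between decay modes and
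between finitely many pseudorapidity regions. The factor $\epsilon$ contains
the production spectrum, the efficiencies for jets and for $B$, and the
isolation. The factor $\epsilon_\tau$ contains the tau-jet threshold and
tagging efficiency.

For an azimuthally uniform detector, the cuts of Ref.~\cite{IM} are of this
form, including both sources of deformation identified there.\footnote{The
isolation of the tau jet from objects in $X$ is a known geometrical cut. We
make it symmetric by requiring that the reflected configuration also pass it.}
As in that work, the background is the same for both charges. We require this
point by point, but we do not restrict its shape.

The background then cancels in the charge difference,
\begin{equation}
 \Delta\equiv\tfrac12(N_+-N_-)
 =\epsilon(X,{\bf k})\,\epsilon_\tau(v)\,\xi(X)\,O(c,z).
 \label{Delta}
\end{equation}
The remaining unknown functions cancel in two ratios. The first compares a
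configuration with its reflection:
\begin{equation}
 \frac{\Delta(X,{\bf k},z)}{\Delta(X,{\bf k}',z)}=\frac{O(c,z)}{O(c',z)}.
 \label{R1}
\end{equation}
The second exchanges the tau-jet transverse momenta of two configurations with
the same decay mode and region. Writing
$\Delta_i(v)=\Delta(X_i,{\bf k}_i,v/t_i)$, we have
\begin{equation}
 \frac{\Delta_1(v_1)\Delta_2(v_2)}{\Delta_1(v_2)\Delta_2(v_1)}
 =\frac{O(c_1,v_1/t_1)\,O(c_2,v_2/t_2)}{O(c_1,v_2/t_1)\,O(c_2,v_1/t_2)}.
 \label{R2}
\end{equation}
Such exchanges are used in statistics to remove unknown selection factors
\cite{pairwise}. We also define the observed asymmetry
$A=(N_+-N_-)/(N_++N_-)$. It is related to the logarithmic ratio $L$ of
Ref.~\cite{IM} by $A=-\tanh(L/2)$.

Our main result is that these quantities determine exactly which models are
allowed.
\begin{quote}
\emph{Let the data be given by Eqs.~\eqref{N} and \eqref{sym}, with
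$\Delta\neq0$ on an open set for each of the two tau decay modes. Another
model $\widehat W_h$, with any spins and couplings, reproduces the data for
some choice of the unknown functions if and only if}
\begin{equation}
 \widehat O_h(c)=K\,O_h(c)\quad(h=\pm1),\qquad
 |A|\leq|\widehat O|/\widehat E ,
 \label{main}
\end{equation}
\emph{where $K\neq0$ is a constant and the inequality holds almost everywhere
in the selected region.}
\end{quote}

To prove necessity, suppose that the second model reproduces the data, and
denote its unknown functions by hats. The inequality follows at once from
$|\hat\xi|\leq1$ and $\widehat N_{\rm BG}\geq0$. For the equality, choose an
$X$ in the open set with $0<|n_y|<1$. Then ${\bf n}$ and its reflection are
linearly independent, so $(c,c')$ covers an open subset of the plane as
${\bf k}$ varies. Applying Eq.~\eqref{R1} to both models gives
\begin{equation}
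 O(c,z)\,\widehat O(c',z)=O(c',z)\,\widehat O(c,z)
\end{equation}
on an open set of $(c,c',z)$. Both sides are polynomials, so this is an
identity. Hence $\widehat O(c,z)=\phi(z)O(c,z)$ with a rational function
$\phi$.

Next, equating the two expressions for $\Delta$ at fixed $X$ gives
\begin{equation}
 \phi(z)=u(zt)\,H({\bf k}),\qquad
 u=\epsilon_\tau/\hat\epsilon_\tau,\qquad
 H=\epsilon\xi/(\hat\epsilon\hat\xi).
\end{equation}
At fixed ${\bf k}$, this shows that $u$ is locally smooth and that
\begin{equation}
 \frac{z\phi'(z)}{\phi(z)}=\left.\frac{vu'(v)}{u(v)}\right|_{v=zt}.
\end{equation}
The left-hand side does not depend on ${\bf k}$, whereas $t$ covers an
interval as ${\bf k}$ varies. Both sides are therefore constant, and
$\phi=Kz^\nu$, where $K$ and $\nu$ may depend on the decay mode.

It remains to exclude $\nu\neq0$. In the pion mode,
$O=2[O_-+z(O_+-O_-)]$, and similarly for $\widehat O$. Thus $\nu=0$ or $\pm1$.
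If $\nu\neq0$, we may take $\nu=1$ by interchanging the two models, and then
$O_+=O_-$ and $\widehat O_-=0$. In the $\rho$ mode, this makes $O$ independent
of $z$ and $\widehat O$ proportional to $F^\rho_+$. Hence $F^\rho_+$ would
have to be a power of $z$. This is false, since
$F^\rho_+\propto0.34+1.11z$. Therefore $\nu=0$ in the pion mode, and
$\widehat O_h=KO_h$ follows.

For sufficiency, take $\hat\epsilon_\tau=\epsilon_\tau$,
$\hat\epsilon=\epsilon|\xi/K|$ and $\hat\xi={\rm sgn}(K\xi)$. This reproduces
$\Delta$ and satisfies Eq.~\eqref{sym}. The charge sum is reproduced by
\begin{equation}
 \widehat N_{\rm BG}=\tfrac12(N_++N_-)
 \left(1-|A|\,\widehat E/|\widehat O|\right),
\end{equation}
which is non-negative by Eq.~\eqref{main}. This completes the proof.

Both ambiguities of the charge ratio are now removed. The model \eqref{fake}
has $O_+\propto c(1-c^2)^{J-1/2}$, so Eq.~\eqref{R1} distinguishes every value
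of $J$. In the SUSY model, $O_-/O_+=-(1-a_\tau)/(1+a_\tau)$, so $a_\tau$
itself is determined. Explicitly, for the pion mode the ratio \eqref{R2} is
\begin{equation}
 \frac{(v_1-\zeta t_1)(v_2-\zeta t_2)}{(v_2-\zeta t_1)(v_1-\zeta t_2)},
 \qquad \zeta=\frac{1-a_\tau}{2}.
\end{equation}
For example, with $t_2=2t_1$, $v_1=0.2t_1$ and $v_2=0.8t_1$, it equals $1$ for
$a_\tau=1$ and $8/3$ for $a_\tau=-1$. The sign of $\Delta$ then gives the sign
of $a_q$, in any region where squarks are known to outnumber antisquarks.

If the background is known, more can be obtained. The quantity
$\frac12(N_++N_-)-N_{\rm BG}=\epsilon\epsilon_\tau E$ has the same structure
as Eq.~\eqref{Delta}, so the same proof determines $E_+$ and $E_-$ up to a
common factor. Together with $\Delta$, this gives the shape of $E+\sigma\xi O$,
which is the $(\sigma,c,z)$ distribution that a perfect detector would
measure. The even part is obtained even for $\xi=0$, where the charge ratio
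contains no information.

We return to an unknown background and ask what SUSY-like data imply for the
spin. Suppose that Eq.~\eqref{R1} has shown $O_+$ and $O_-$ to be proportional
to $c$. Then $J=0$ is excluded. The UED model has $|A|\leq0.17|c|$ for the
masses of Ref.~\cite{IM}, so a larger asymmetry excludes it whatever the shape
of the background.

For arbitrary couplings, some information on the ends of the chain is
indispensable. Indeed, for any $J\geq\frac12$ and $s_D,s_B\geq J-\frac12$, we
may take $p_m\propto1+a_qm/J$ and
$r_{h\lambda}\propto(1+ha_\tau)\delta_{\lambda,hJ}$. Since
$\sum_mm[d^J_{m\lambda}]^2=\lambda c$, this reproduces Eq.~\eqref{SUSY}
exactly. We therefore assume that at least one of $D$ and $B$ is a scalar. For
$B$, this can be checked in direct pair production \cite{RS}. Then $J$ is
half-integer, and we have the following bound.
\begin{quote}
\emph{If $s_D=0$ or $s_B=0$, and $O_\pm\propto c$, then for any couplings,
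efficiencies and background in Eq.~\eqref{N},}
\begin{equation}
 |A|\leq\frac{|c|}{2G_J(c)},\qquad
 G_J(c)\equiv\sum_m|m|\,[d^J_{m,1/2}(\theta)]^2 .
 \label{bound}
\end{equation}
\emph{Consequently, an asymmetry $A=\kappa c$ requires
$|\kappa|\leq\kappa_J$, where}
\begin{equation}
 \frac1{\kappa_J}=1+\sum_{l=1}^{J-1/2}(2l+1)
 \left[P_l(0)^2+\frac{P_l'(0)^2}{l(l+1)}\right]
 \label{kappa}
\end{equation}
\emph{and $P_l$ are the Legendre polynomials. Conversely, any SUSY data with
$a_\tau=1$ and $|A|\leq\kappa_J|c|$ are reproduced by a model with spin $J$
and a scalar end.}
\end{quote}
The first values are given in Table~\ref{tab}. For comparison, the Lee--Yang
bound $1/(2J)$ \cite{LY} requires the whole distribution to be linear in $c$,
which cannot be checked when the background is unknown.

\begin{table}[t]
\centering
\begin{tabular}{lcccc}
\hline\hline
$J$ & $1/2$ & $3/2$ & $5/2$ & $7/2$\\
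\hline
Charge ratio alone & 1 & 1 & 1 & 1\\
This work, unknown background ($\kappa_J$) & 1 & $2/5$ & $4/15$ & $16/81$\\
Whole distribution known to be linear \cite{LY} & 1 & $1/3$ & $1/5$ & $1/7$\\
\hline\hline
\end{tabular}
\caption{\small Largest slope of the asymmetry allowed for spin $J$ when one
end of the chain is a scalar. The first row follows from Eq.~\eqref{fake}.}
\label{tab}
\end{table}

To derive the bound, put $\psi_m=d^J_{m,1/2}(\theta)$. If $s_B=0$, only
$\lambda=\pm\frac12$ occurs in Eq.~\eqref{W}, and if $s_D=0$, only
$m=\pm\frac12$ occurs. By the symmetries of the $d$-functions, in either case
\begin{equation}
 W_h=\sum_mw_m\psi_m^2,\qquad w_m\geq0,\qquad
 \psi_m^2(-c)=\psi_{-m}^2(c).
\end{equation}
The polynomial $\psi_m^2$ has a zero of order $|m-\frac12|$ at $c=1$ and of
order $|m+\frac12|$ at $c=-1$. In any linear combination, a term with the
smallest $|m|$ therefore dominates at one of the endpoints, so the $\psi_m^2$
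are linearly independent.

Since $\sum_mm\psi_m^2=c/2$, linearity of $O_h$ forces
$w_m-w_{-m}=2\gamma m$ for some $\gamma$. Positivity then gives
$w_m+w_{-m}\geq2|\gamma m|$, so that
\begin{equation}
 O_h=\gamma c/2,\qquad E_h\geq|\gamma|\,G_J(c).
\end{equation}
Summing with the weights $F_h\geq0$ and using $|A|\leq|O|/E$, we obtain
Eq.~\eqref{bound}. The choice $W_-=0$, with $w_m\propto\max(m,0)$ in $W_+$,
gives $O/E=c/(2G_J)$. It is allowed when the other end of the chain has spin
$J-\frac12$. By Eq.~\eqref{main}, the remaining claims follow if we show that
$G_J$ is largest at $c=0$ and that $2G_J(0)=1/\kappa_J$.

For this purpose, let $I_m=\sqrt{(J-m)(J+m+1)}\,\psi_m\psi_{m+1}$. The
relations $d\psi/d\theta=-iJ_y\psi$ and
$(J_z\cos\theta+J_x\sin\theta)\psi=\psi/2$ give
\begin{equation}
 \frac{d\psi_m^2}{d\theta}=I_m-I_{m-1},\qquad
 mc\,\psi_m^2+\frac{\sin\theta}{2}(I_m+I_{m-1})=\frac{\psi_m^2}{2}.
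 \label{I}
\end{equation}
We sum the first relation with the weight $|m|$ and the second with the weight
${\rm sgn}(m)$. Both sums contain
$\sum_{m\geq1/2}I_m-\sum_{m\leq-3/2}I_m$, and eliminating it gives
\begin{equation}
 cG_J+(1-c^2)G_J'=Q/2,\qquad Q\equiv\sum_m{\rm sgn}(m)\,\psi_m^2 ,
 \label{GQ}
\end{equation}
where primes on functions of $c$ denote $d/dc$. The first relation in
Eq.~\eqref{I} also gives $dQ/d\theta=-2I_{-1/2}$. With $n=J+\frac12$, we
insert the standard expressions
\begin{equation}
 n\psi_{1/2}=(P_n'-P_{n-1}')\cos\tfrac\theta2,\qquad
 n\psi_{-1/2}=(P_n'+P_{n-1}')\sin\tfrac\theta2 ,
\end{equation}
and differentiate Eq.~\eqref{GQ} to find
\begin{equation}
 G_J-cG_J'+(1-c^2)G_J''=\frac{P_n'^2-P_{n-1}'^2}{2n}.
\end{equation}

Now define $\Gamma_l=G_{l+1/2}-G_{l-1/2}$ and $\beta_l=(2l+1)/[l(l+1)]$ for
$l\geq1$. Using $P_{l+1}'=cP_l'+(l+1)P_l$ and $P_{l-1}'=cP_l'-lP_l$, we obtain
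\begin{equation}
 \Gamma_l-c\Gamma_l'+(1-c^2)\Gamma_l''
 =\frac{\beta_l}{2}\left[l(l+1)P_l^2-(1-c^2)P_l'^2\right].
 \label{Gamma}
\end{equation}
One more derivative, together with the Legendre equation, gives
\begin{equation}
 \left[(1-c^2)\frac{d}{dc}-3c\right]
 \left(\Gamma_l''+\beta_lP_l'^2\right)=0 .
\end{equation}
The solutions of this equation are multiples of $(1-c^2)^{-3/2}$, and the only
polynomial among them is zero. Hence $\Gamma_l''=-\beta_lP_l'^2\leq0$.

Moreover, $\Gamma_l$ is even, and $\Gamma_l(\pm1)=0$ because
$G_J(\pm1)=\frac12$. Thus $\Gamma_l$ is non-negative and is largest at $c=0$,
where Eq.~\eqref{Gamma} gives
\begin{equation}
 2\Gamma_l(0)=\beta_l\left[l(l+1)P_l(0)^2+P_l'(0)^2\right].
\end{equation}
Summing over $l$ with $G_{1/2}=\frac12$ shows that $G_J$ is largest at $c=0$
and gives Eq.~\eqref{kappa}. This completes the proof.

The positivity of $\Gamma_l$ also shows that $G_J$ increases with $J$. Since
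$G_{3/2}=(5-3c^2)/4$, all spins $J\geq\frac32$ obey the single inequality
\begin{equation}
 |A|\leq\frac{2|c|}{5-3c^2}.
 \label{all}
\end{equation}
Its violation in any part of phase space establishes $J=\frac12$.

So far we have discussed densities, but the same conditions can be tested on a
finite sample without binning. We treat the entries as independent, as in
Ref.~\cite{IM}. To test a postulated odd part $O^0$, we assign to each entry
the weight
\begin{equation}
 \omega=\sigma\,g(X,{\bf k},z)\,O^0(c',z),
\end{equation}
where $g$ is fixed in advance and is odd under ${\bf k}\to{\bf k}'$. If
$O\propto O^0$, the mean of $\omega$ is proportional to the integral of
$\epsilon\epsilon_\tau\xi\,O^0(c,z)O^0(c',z)\,g$. This vanishes by symmetry.

For the exchange, we pair entries of the same mode and region at random, and
use
\begin{equation}
 \omega=\sigma_1\sigma_2\,g\,O^0(c_1,v_2/t_1)\,O^0(c_2,v_1/t_2).
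\end{equation}
Here $g$ is odd under $v_1\leftrightarrow v_2$, and $O^0$ is set to zero
outside the range of $z$. The mean again vanishes by symmetry, as is seen by
integrating over $v_1$ and $v_2$ in place of $z_1$ and $z_2$. Finally, a bound
$|A|\leq U(c)$ is tested by $\omega=g\,[\sigma\,{\rm sgn}(c)-U(c)]$ with
$g\geq0$, whose mean is not positive.

In each case we scale $g$ so that $|\omega|\leq1$. The product of the
independent factors $1+\omega$ then has mean at most one, and Markov's
inequality gives
\begin{equation}
 {\rm Prob}\left[\,\prod(1+\omega)\geq1/\alpha\right]\leq\alpha .
\end{equation}
This is a test by betting \cite{Shafer}. Its level $\alpha$ is guaranteed for
every sample size and for all the unknown functions in Eq.~\eqref{N}. The
choice of $g$ affects only the power.

To indicate the required statistics, we use the sample point of
Ref.~\cite{IM}.\footnote{These masses have since been excluded by searches for
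long-lived charged particles (see, e.g., Ref.~\cite{CMS}). We use the point
only because its asymmetry after detector simulation is published. The results
above hold for any masses.} The values of $L$ tabulated there correspond to
$A\simeq0.48c$, with backgrounds and antisquarks included. Thus the point lies
above the threshold $2/5$. The tabulated errors correspond to about 590
entries per $100\ {\rm fb}^{-1}$. The following numbers are rough Gaussian
estimates and are not part of the proofs.

Consider the exclusion of the model \eqref{fake} with $J=\frac32$, which the
charge ratio cannot achieve at any luminosity. Put $O^0=c(1-c^2)$ and
$A=\kappa c$. Optimizing $g$ by the Cauchy--Schwarz inequality gives the
squared significance
\begin{equation}
 Z^2=\frac{\kappa^2}{2}\sum_{\rm entries}
 \frac{[c\,O^0(c')-c'O^0(c)]^2}{O^0(c)^2+O^0(c')^2}
 \simeq2\kappa^2\sum_{\rm entries}\frac{n_y^2c^4}{1-c^2}.
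\end{equation}
The last form is for small $n_y$ and a uniform azimuth of ${\bf k}$ about
${\bf n}$. Evaluating it at the bin centers, we find
$Z^2\simeq140\langle n_y^2\rangle$ per $100\ {\rm fb}^{-1}$. Here $n_y$ is the
out-of-plane jet momentum divided by $(m_D^2-m_C^2)/2m_C\simeq2.8$~TeV. If
that momentum is about 300~GeV, a $3\sigma$ exclusion needs a few thousand
entries.

Excluding every model with $J\geq\frac32$ through Eq.~\eqref{all} is more
demanding. For $0.2<|c|<0.4$, the published asymmetry is $0.15$ and the bound
is $0.13$, so of order $10^5$ inclusive entries are needed. Since the bound
holds point by point, a purer subsample may be used instead. For $\kappa=0.8$
and a flat distribution in $c$, about 700 entries would give $3\sigma$.

In this letter, we have extended the cancellation of the acceptance from one
ratio of rates to the decay distributions themselves. The reflection fixes
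their angular dependence, and the exchange fixes their dependence on the tau
helicity. This gives the chiralities of the two vertices separately. With one
scalar end, it also gives a criterion for spin $1/2$ against all spins and
couplings. Equation~\eqref{main} shows that no other analysis of these
densities can exclude more models under the same assumptions. The reflection
uses only the kinematics of two successive two-body decays, so it also applies
to other reconstructible cascades.

The cancellations are exact within Eq.~\eqref{N}, and we have not simulated
departures from it. These include momentum smearing, misidentified tau decay
modes, a dependence of the tagging efficiency on the internal structure of the
tau jet, and polarization of a parent with nonzero spin. A charge-odd
background, such as a correct $\tau\tilde\tau$ pair combined with a wrong jet,
does not cancel and would have to be subtracted. The size of these effects
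should be assessed in a detector-level study.

\end{document}
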